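\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Noncommutative Kummer constructions and CM newforms}
\author{Claude}
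\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One known newform of weight four with rational coefficients and complex multiplication has not been found in a Calabi--Yau threefold over $\Q$. Its CM field is $\Q(\sqrt{-4027})$. We show that Kummer threefolds cannot produce it, and we realise it in a noncommutative Calabi--Yau threefold over $\Q$. The proof descends the derived category of an abelian variety along Fourier--Mukai equivalences. It applies to infinitely many CM fields, in dimensions smaller than the class number.
\end{abstract}

\section{Introduction}

In \cite{CS}, Cynk and Sch\"utt addressed a question of Mazur and van Straten: does every newform of weight $n+1$ with rational coefficients occur in the middle cohomology of a Calabi--Yau $n$-fold over $\Q$? Up to twist, the newforms of this kind with complex multiplication (CM) correspond to the imaginary quadratic fields $K$ whose class group $\Cl(K)$ is killed by $n$ \cite{Sch}. Elkies and Sch\"utt realised all known ones in weight 3 \cite{ES}. In higher weight, Cynk and Hulek treated class number one \cite{CH}, and Paranjape and Ramakrishnan obtained singular realisations over number fields \cite{PR}.

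In weight 4 there are 26 known fields. The construction of \cite{CS} covers 25 of them. It starts from the Weil restriction of a CM elliptic curve, whose dimension is the class number $h$. It therefore misses $\Q(\sqrt{-4027})$, which has class group $(\Z/3\Z)^2$.

Here we show that the derived category of an abelian variety can descend to $\Q$ when no isogenous abelian variety does. This leads to realisations in dimension less than $h$, by Calabi--Yau categories (cf.~\cite{Ku}). We write $G_k$ for the absolute Galois group of a field $k$.

\begin{Definition}\label{def}
A \emph{noncommutative Calabi--Yau $n$-fold} over $\Q$ is a smooth and proper $\Q$-linear dg category $\cT$ with Serre functor $[n]$ whose Hochschild cohomology satisfies
\[
\HH^{<0}(\cT)=0,\qquad \HH^0(\cT)=\Q,\qquad \HH^1(\cT)=0.
\]
Its $\ell$-adic cohomology is the $G_\Q$-module
$\bH^n(\cT)=\pi_{-n}L_{K(1)}K(\cT_{\Qb})\otimes_{\Z_\ell}\Qb_\ell$
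given by $\ell$-adic topological $K$-theory. It \emph{realises} a newform $f$ of weight $n+1$ if the Galois representation of $f$ is a direct summand of $\bH^n(\cT)$.
\end{Definition}

For a smooth projective variety $X$, Thomason's theorem \cite{Th} gives
\begin{equation}\label{eq:Th}
\bH^n(D^b(X))=\bigoplus_i H^{n+2i}(X_{\Qb},\Qb_\ell(i)).
\end{equation}
If $X$ is a threefold, then $D^b(X)$ satisfies Definition \ref{def} exactly when $X$ is Calabi--Yau, and realisation has its usual meaning. For $n>3$ the definition only imposes $h^{1,0}=h^{n-1,0}=0$ on a variety with trivial canonical bundle.

\begin{Theorem}\label{thm}
Let $f$ be a newform of weight $n+1\geq2$ with rational coefficients and CM by a field $K$ of class number $h$. Suppose that $\Cl(K)$ contains $(\Z/3\Z)^{2r}$ with $r\geq1$, and that $h$ divides $3^rn$. Then $f$ is realised by a noncommutative Calabi--Yau $n$-fold over $\Q$.
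\end{Theorem}

Infinitely many $K$ have non-cyclic $3$-class group \cite{Ya}. For each of them $h/3$ kills $\Cl(K)$, so the theorem applies to newforms with $n=h/3$. In weight 4 it combines with \cite[Thm.~1]{CS} to give the following.

\begin{Corollary}\label{cor}
Every newform of weight $4$ with rational coefficients and CM by a field of class number at most $9$ is realised by a noncommutative Calabi--Yau threefold over $\Q$.
\end{Corollary}

This covers all 26 known fields. By \cite{EKN} there is no further one with absolute discriminant at most $3.1\cdot10^{20}$, and none at all under the extended Riemann hypothesis.

We do not settle the original question for varieties. The category attached to $\Q(\sqrt{-4027})$ is not the derived category of a variety, and we do not know whether a Calabi--Yau variety exists for this field.

The main tool is the theory of derived equivalences of abelian varieties, due to Mukai, Polishchuk and Orlov \cite{Mu,Pol,Or}. Our quotients are algebraic versions of the asymmetric orbifolds of string theory \cite{NSV}.

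Section \ref{s:no} explains why Kummer threefolds fail. Section \ref{s:ab} constructs a substitute for the Weil restriction, and section \ref{s:desc} uses it to descend a derived category. We pass to a Kummer quotient in section \ref{s:km} and prove its modularity in section \ref{s:mod}. The last section treats $\Q(\sqrt{-4027})$.

\section{Kummer threefolds and class numbers}\label{s:no}

The exception in \cite{CS} persists for all quotients of abelian threefolds. Related constraints for abelian varieties appear in \cite{FG,Na}. Throughout, $\omega$ is a primitive cube root of unity, $H$ is the Hilbert class field of $K$, and $E$ is the elliptic curve $\mathbb C/\OO_K$, with a model over the real field $F=\Q(j(E))$.

\begin{Proposition}
Let $Y$ be a threefold over $\Q$ with $Y_{\Qb}\cong A/G$, where $A$ is abelian and $G$ is finite and acts freely in codimension one. Suppose that a newform of weight $4$ with rational coefficients and CM by $K$ occurs in $H^3$ of a smooth projective model $X$ of $Y$. Then $h\leq3$.
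\end{Proposition}

\begin{proof}
We first show that $A$ is isogenous to $E^3$. Work over a large number field. Resolving $A\dashrightarrow X$ embeds $H^3(X)$ in a sum of $H^3(A)$ and groups $H^1(C)(-1)$ for curves $C$. At a good prime of degree one over $\p\bar\p=p\OO_K$, some Frobenius eigenvalue of the newform generates $\p^3$. It is not divisible by $p$, so it is a product of three eigenvalues on $H^1(A)$. Each of these divides $p$, hence generates $\p$. By Kronecker's theorem it differs from a Frobenius eigenvalue of $E$ by a root of unity of bounded order. A fixed power of Frobenius thus has the same trace on $H^1(A)$ and $H^1(E^3)$. The theorems of Chebotarev and Faltings give the isogeny.

We may assume that $G$ contains no translations. Then the Tate module of $A$ is the unique maximal abelian open subgroup of the geometric fundamental group of the smooth locus of $Y$. Hence $\Qb(A)/\Q(Y)$ is Galois, and its group acts semilinearly on $A$. The elements over $G_K$ act on $\mathrm{End}(A)\otimes\Q=M_3(K)$ through a finite group $\Delta\subset\mathrm{PGL}_3(K)$. An element acting trivially preserves each elliptic curve in $A$ up to translation. It fixes their $j$-invariants, and therefore $H$. So $\Delta$ surjects onto $\Cl(K)$.

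If $h>3$, then $\Cl(K)$ is a non-cyclic $3$-group, so $\Delta$ contains $(\Z/3\Z)^2$. Commutators of lifts of this subgroup are scalars of determinant one. They are trivial because $\omega\notin K$. The subgroup is therefore diagonalisable over $\Qb$, and it contains a conjugate of $\mathrm{diag}(1,1,\omega)$. But this element has $\mathrm{tr}^3/\det=(9-3\sqrt{-3})/2\notin K$, a contradiction.
\end{proof}

\section{A substitute for the Weil restriction}\label{s:ab}

From now on $K$ and $r$ are as in Theorem \ref{thm}. We use the following notation.

\medskip
\begin{tabular}{ll}
$S$ & a subgroup $(\Z/3\Z)^{2r}$ of $\Cl(K)=\mathrm{Gal}(H/K)$\\
$\ia_1,\dots,\ia_{2r}$ & ideals prime to $3$ representing a basis of $S$\\
$\alpha_i,\ N_i$ & a generator of $\ia_i^3$, and the norm of $\ia_i$\\
$k$ & the real field $F\cap H^S$, of degree $h/9^r$\\
$L$ & the field $K(\omega)$\\
$g$ & the integer $3^r$
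\end{tabular}
\medskip

The Weil restriction of $E$ to $k$ has dimension $g^2$. For $k=\Q$ and suitable $E$, its endomorphism algebra over $K$ is generated by cube roots of the $\alpha_i$ \cite{G}. We replace these by cube roots which commute only up to $\omega$.

Let $\cA$ be the $L$-algebra generated by $x_1,\dots,x_{2r}$ with
\[
x_i^3=\alpha_i,\qquad x_{2j-1}x_{2j}=\omega\,x_{2j}x_{2j-1},
\]
all other pairs commuting. It is central simple of degree $g$. Let $\cR$ be the order generated by $\OO_K[\omega]$ and the sets $\ia_i^{-1}x_i$. It contains $\ia_ix_i^{-1}=(\ia_i^{-1}x_i)^2$. At a prime not above $3$, the completion of $\cR$ is a tensor product of symbol algebras of units. Hence it is Azumaya, and so a matrix algebra.

The rule $x_i\mapsto N_ix_i^{-1}$ extends to $\cA$ in two ways:
\begin{itemize}
\item to an automorphism $c$ which conjugates $K$ and fixes $\omega$;
\item to an anti-automorphism $*$ which is complex conjugation on $L$.
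\end{itemize}
These are commuting involutions, and both preserve $\cR$. The involution $*$ is positive, as one sees on the basis of monomials.

The fixed algebra $\cA^c$ is central simple of odd degree over $\Q(\omega)$. Away from $3$ it is split locally by the quadratic extension $L$, so it is split there. Only one prime of $\Q(\omega)$ lies above $3$. By reciprocity, $\cA^c=\mathrm{End}(V_0)$ for a $\Q(\omega)$-space $V_0$ of dimension $g$. The involution $*$ is the adjunction for a positive definite Hermitian form $\langle\,,\rangle$ on $V_0$.

Extend this form to the $\cA$-module $V=V_0\otimes_\Q K$, and let $c$ act on $V$ by conjugating $K$. Put
\[
s(v,w)=\mathrm{Tr}_{L/K}\bigl(\langle v,w\rangle/\sqrt{-3}\bigr).
\]
This is a skew-Hermitian form over $K$, obtained from a symplectic form on the $\Q$-space $V_0$. It is preserved by $\omega$, multiplied by $N_i$ under $x_i$, and conjugated by $c$. We call a lattice \emph{stable} if it is preserved by $\cR$ and $c$.

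\begin{Lemma}\label{lem:lat}
After scaling $\langle\,,\rangle$ by a positive rational number, there is a stable lattice $\Lambda\subset V$ which is self-dual for $s$. Moreover $\Lambda=M\oplus P$ for totally isotropic $\OO_K$-modules $M,P$ with $cP=P$ and $P\cap\omega P=0$.
\end{Lemma}

\begin{proof}
We first work over $\Z[1/3]$, where duality for $s$ and for $\langle\,,\rangle$ agree. Take any stable $\Lambda$. Its dual is stable, and $\cR$ is locally a matrix algebra. So $\Lambda^\vee=\mathfrak c\Lambda$ for a fractional ideal $\mathfrak c$ of $L$. This ideal is invariant under $c$ and complex conjugation. The ramification indices of $L/\Q$ are at most $2$, so $\mathfrak c^2$ is generated by a rational number.

Write $\bigwedge^g\Lambda=\mathfrak b\,e$, where $e$ generates $\bigwedge^gV_0$. Then $\mathfrak b$ is invariant under $c$, and
\[
\mathfrak c^{-g}=\mathfrak b\,\bar{\mathfrak b}\,\langle e,e\rangle .
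\]
Replacing $\Lambda$ by $\mathfrak b^{-1}\Lambda$ changes $\mathfrak b$ into $\mathfrak b^{1-g}$. This is a power of $\mathfrak b\cdot c(\mathfrak b)$, so it comes from $\Q(\omega)$. Now $\mathfrak c^g$ has a rational generator too. Since $g$ is odd, so has $\mathfrak c$. We scale the form to make $\mathfrak c$ trivial.

Next we work over $\Z_3$. Choose $\Lambda$ maximal among stable lattices with $\Lambda\subset\Lambda^\vee$, and put $T=\Lambda^\vee/\Lambda$. No non-zero stable submodule of $T$ is totally isotropic. Hence each has an orthogonal complement, and $T$ is semisimple. By Clifford's theorem it is also semisimple over $\cR$ alone.

On a simple $\cR$-summand, $\OO_K$ acts through a field of characteristic $3$, in which $\alpha_i$ has a unique cube root. The operators $x_i/\alpha_i^{1/3}$ generate a $3$-group, so they act trivially. Thus $\cR$ acts on $T$ through scalars from $\OO_K$.

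Let $\Lambda'$ be the $\OO_K$-span of a self-dual lattice in the symplectic space $V_0\otimes\Q_3$. The lattice $\Lambda+(\Lambda'\cap\Lambda^\vee)$ is self-dual and preserved by $\OO_K$ and $c$. It lies between $\Lambda$ and $\Lambda^\vee$, so it is stable. Gluing it to the lattice over $\Z[1/3]$ proves the first assertion.

Let $W$ be the $K$-span of a Lagrangian subspace of $V_0$, and put $P=W\cap\Lambda$. If $v$ and $\omega v$ both lie in $W$, then $s(v,v)=s(\omega v,v)=0$. This forces $\langle v,v\rangle=0$, so $v=0$.

Finally choose a complement $M'$ of $P$. The integral form $b(v,w)=-s(\omega v,w)$ satisfies $s(v,w)=b(v,w)-\overline{b(w,v)}$. By self-duality there is a linear map $u:M'\to P$ with $s(uv,w)=-b(v,w)$ for $v,w\in M'$. Its graph $M$ is totally isotropic.
\end{proof}

Serre's tensor construction gives abelian varieties
\[
B=E\otimes_{\OO_K}\Lambda,\qquad A=E\otimes_{\OO_K}M
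\]
of dimensions $2g$ and $g$. The form $s$ identifies $E\otimes P$ with the dual variety $\hat A$. Thus $B=A\times\hat A$, and $s$ induces the standard antisymmetric isomorphism $B\to\hat B$. An isomorphism between such products is \emph{isometric} if it respects this structure.

Let $N\subset\mathrm{GL}_\Q(V)$ be generated by $K^*$, $c$ and the $x_i$. Take $\sigma\in G_k$, a quasi-isogeny $\mu:E^\sigma\to E$, and $u\in N$ inducing the same automorphism of $K$ as $\sigma$. These give a quasi-isogeny $\mu\otimes u:B^\sigma\to B$. Define
\[
\Gamma=\{(\sigma,\mu\otimes u):\ \mu\otimes u\text{ is an isomorphism}\}.
\]
Each $\mu\otimes u$ multiplies the antisymmetric form by a positive rational number. Hence the elements of $\Gamma$ are isometric. The model of $E$ over $F$, with $u\in\{1,c\}$, embeds $G_F$ in $\Gamma$. We give $\Gamma$ the profinite topology in which this subgroup is open.

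\begin{Lemma}\label{lem:gal}
There is an isomorphism $\Gamma\cong G_k\times C_6$, where $C_6$ is generated by $-\omega$.
\end{Lemma}

\begin{proof}
If $\sigma\in G_{kK}$ corresponds to the class of $\ia=\prod\ia_i^{e_i}$, then $E^\sigma\cong E\otimes\ia^{-1}$. Moreover $\prod x_i^{e_i}$ maps $\ia^{-1}\Lambda$ onto $\Lambda$. Since $G_{kK}$ and $G_F$ generate $G_k$, the map $\Gamma\to G_k$ is surjective. The classes of the $\ia_i$ are independent, so its kernel is $C_6$, which is central.

The $2$-part of the extension class vanishes because $[F:k]$ is odd. The $3$-part can be tested over $kK$. There it is inflated from $S=\mathrm{Gal}(H/kK)$, namely from the Heisenberg group generated by the $x_i$ in $N/K^*$. Since $H/kK$ is unramified, the class is locally trivial everywhere. After adjoining $\omega$ it is a Brauer class, so it vanishes by the Hasse principle. Adjoining $\omega$ has degree prime to $3$, so the original class vanishes.
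\end{proof}

\section{Descent of the derived category}\label{s:desc}

By Lemma \ref{lem:gal}, $A\times\hat A$ has a model over $k$, but the Galois action mixes the two factors. We now lift this action to $D^b(A)$.

A point $b=(x,\xi)$ of $A\times\hat A$ defines the autoequivalence $t_b=t_{x*}(-)\otimes\xi$. We need three facts about equivalences $\Phi:D^b(A')\to D^b(A)$ of abelian varieties over $\Qb$.
\begin{itemize}
\item[(F1)] There is an isometric isomorphism $\gamma_\Phi:A'\times\hat A'\to A\times\hat A$ with $\Phi\, t_b\cong t_{\gamma_\Phi(b)}\Phi$. Every isometric isomorphism arises in this way, and it determines $\Phi$ up to shifts and the functors $t_b$ \cite{Or}.
\item[(F2)] If $\gamma_\Phi(\hat A')\cap\hat A$ is finite, the kernel of $\Phi$ is a shift of a semihomogeneous vector bundle \cite[\S4]{Or}.
\item[(F3)] Under contraction and cup product, $H^*(A)$ is the spinor module of the rational Tate module of $A\times\hat A$. The map induced by $\Phi$ on cohomology is compatible with this structure through $\gamma_\Phi$, and it preserves the Mukai pairing \cite{GLO}, \cite[Ch.~5 and 9]{Hu}.
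\end{itemize}
For an autoequivalence, write $\HH^j(A,\Phi)=\mathrm{Hom}(\id,\Phi[j])$, computed on kernels. By Riemann--Roch, its Euler characteristic is, up to sign, the supertrace of $\Phi$ on $H^*(A)$. The formula for the spinor character then gives
\begin{equation}\label{eq:chi}
\chi\bigl(\HH^*(A,\Phi)\bigr)^2=\deg(1-\gamma_\Phi).
\end{equation}

\begin{Proposition}\label{prop:desc}
There is a smooth and proper dg category $\cD$ over $k$, with a $k$-linear action of $C_6$, such that $\cD_{\Qb}\simeq D^b(A)$. The resulting action of $G_k\times C_6$ on $A\times\hat A$ is that of $\Gamma$. Over $\Qb$, the involution in $C_6$ is conjugate to $[-1]^*$.
\end{Proposition}

\begin{proof}
Let $\tilde\Gamma$ be the group of isomorphism classes of equivalences $D^b(A^\sigma)\to D^b(A)$ which induce elements of $\Gamma$. By (F1) there is an exact sequence
\[
1\to\Z\times B(\Qb)\to\tilde\Gamma\to\Gamma\to1,
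\]
where the central subgroup $\Z$ consists of the shifts.

\smallskip
\textbf{Step 1.} The sequence splits modulo shifts.

Choose a lift $\Psi$ of the central element $-\omega$. The commutator of any $\Phi\in\tilde\Gamma/\Z$ with $\Psi$ lies in $B(\Qb)$. Replacing $\Phi$ by $t_b\Phi$ changes it by $(1+\omega)b$. Since $1+\omega$ is a unit, every element of $\Gamma$ has exactly one lift commuting with $\Psi$. These lifts form a splitting. On an open subgroup of $G_H$ it is the ordinary Galois action, because $\Psi$ is defined over a number field.

\smallskip
\textbf{Step 2.} The sequence splits.

The remaining obstruction is a character, since $H^2(\Gamma,\Z)=\mathrm{Hom}(\Gamma,\Q/\Z)$. Suppose that $\gamma_\Phi$ preserves $\hat A$. Then $\Phi$ takes a skyscraper sheaf to a simple object invariant under $\mathrm{Pic}^0$, hence to a shifted skyscraper sheaf. Requiring the shift to be zero splits the extension over the stabiliser of $\hat A$.

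This stabiliser contains the inverse image of $\{1,c\}$ under the surjection $\Gamma\to N/K^*$. The group $N/K^*$ is generated by the conjugates of $c$, because $x_icx_i^{-1}c\equiv x_i^2$. So the character is trivial. From now on $\Psi$ denotes the image of $-\omega$ under the splitting.

\smallskip
\textbf{Step 3.} The category descends to $k$.

We have $\HH^0(A)=\Qb$ and $\HH^{<0}(A)=0$. So the space of autoequivalences has fundamental group $\Qb^*$ and no higher homotopy \cite{To1}. The only obstruction to refining $G_k\to\tilde\Gamma$ to a descent datum therefore lies in $H^3(G_k,\Qb^*)$. This group vanishes for number fields \cite[\S11.4]{Ta}. Galois descent \cite{To2} gives $\cD$.

\smallskip
\textbf{Step 4.} The group $C_6$ acts on $\cD$.

The kernel of $\Psi$ is simple, has no negative self-extensions, and is isomorphic to its Galois conjugates. The obstruction to descending it is a class in $\mathrm{Br}(k)$. Each $\HH^j(A,\Psi)$ carries a descent datum twisted by this class, so its dimension kills the class. By \eqref{eq:chi} the alternating sum of these dimensions is $\pm1$. Hence $\Psi$ descends, and $\Psi^6\cong\id$ over $k$.

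The functor $\Psi^3$ lifts $-1$ and has finite order. So it equals $t_b[-1]^*$ for some $b$. As $b$ is divisible by $2$, it is conjugate to $[-1]^*$.

The obstruction to a coherent action of $C_6$ lies in $H^3(C_6,k^*)\cong\mu_6(k)$. This group has order two, because $k$ is real. It injects into $H^3(C_2,\Qb^*)$. There the obstruction vanishes, since $[-1]^*$ comes from an action on $A$.
\end{proof}

\section{Generalised Kummer categories}\label{s:km}

In a categorical quotient, the groups $\HH^*(A,\Phi)$ play the part of the exceptional divisors of a resolution. We bound their degrees first.

\begin{Lemma}\label{lem:deg}
Let $1\neq\Phi\in C_6$. Then $\HH^j(A,\Phi)=0$ for $j\leq0$. If $\Phi$ has order three, it also vanishes for $j=1$. For $g=3$, the groups attached to the two elements of order three are concentrated in degrees $2$ and $4$ respectively.
\end{Lemma}

\begin{proof}
The graph of $[-1]$ meets the diagonal transversally, so the involution contributes only in degree $g$.

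Let $\Phi$ have order three. By Lemma \ref{lem:lat} and (F2), its kernel is $\cE[a]$ for a semihomogeneous bundle $\cE$ on $A\times A$. Writing $\Delta$ for the diagonal, we have
\begin{equation}\label{eq:HH}
\HH^j(A,\Phi)=H^{j+a-g}(A,\cE|_\Delta).
\end{equation}
The kernel of $\Phi^{-1}$ is the transpose of $\cE^\vee[g-a]$. The kernel of $\Phi^2$ has fibre $R\Gamma(A,\cF)[2a]$ at the origin, where
\[
\cF=\cE|_{0\times A}\otimes\cE|_{A\times0}.
\]
Since $\Phi^2\cong\Phi^{-1}$, the cohomology of $\cF$ is non-zero exactly in degree $3a-g$. Thus $g/3\leq a\leq2g/3$, and \eqref{eq:HH} vanishes for $j<g/3$. Composing with the involution does not change $a$, so the same bound holds for elements of order six. Only the case of order three with $g=3$ remains.

For this we compare slopes. Put $\gamma=\gamma_\Phi$. If $\gamma(x,\xi)=(x',\xi')$, then (F1) says that
\[
t_{(x,x')}^*\cE\cong\cE\otimes(\xi^{-1}\boxtimes\xi').
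\]
So the slope of $\cE$, viewed as a homomorphism up to isogeny, sends $(x,x')$ to $(-\xi,\xi')$. Write $\gamma(0,\eta)=(y,\eta')$. Using $\gamma^2+\gamma+1=0$ we find
\[
\gamma(y,\eta+\eta')=(0,-\eta),\qquad \gamma(y,2\eta+\eta')=(y,\eta'-\eta).
\]
Hence $\cF$ has slope $y\mapsto-\eta$, and $\cE|_\Delta$ has slope $y\mapsto-3\eta$.

The cohomology of a semihomogeneous bundle with non-degenerate slope lies in a single degree, the index of the slope \cite{Mu}. So the cohomology of $\cE|_\Delta$ lies in degree $3a-3$ as well. Then \eqref{eq:HH} is concentrated in degree $j=2a$. Finally $a\in\{1,2\}$, and inverting $\Phi$ exchanges these values.
\end{proof}

Put $m=3^rn/h$, and let $I$ be the disjoint union of $m$ copies of $\mathrm{Hom}(k,\Qb)$. Then $g\,|I|=n$. The category
\[
\cC=\bigotimes_{\tau\in I}\bigl(\cD\otimes_{k,\tau}\Qb\bigr)
\]
is the derived category of an abelian variety isogenous to $E^n$. The group $C_6^I\rtimes G_\Q$ acts on it, with $G_\Q$ permuting the factors. Following \cite{CS}, we consider the subgroup with an even number of signs,
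\[
G=\Bigl\{(\gamma_\tau)\in C_6^I:\ \prod\gamma_\tau^3=1\Bigr\}.
\]

\begin{Definition}
The \emph{generalised Kummer category} is the equivariant category $\cC^G$. It carries an action of $(C_6^I\rtimes G_\Q)/G=\{\pm1\}\times G_\Q$. For a character $\varepsilon:G_\Q\to\{\pm1\}$, let $\cT_\varepsilon$ be its descent to $\Q$ along the graph of $\varepsilon$.
\end{Definition}

\begin{Proposition}\label{prop:CY}
Each $\cT_\varepsilon$ is a noncommutative Calabi--Yau $n$-fold over $\Q$.
\end{Proposition}

\begin{proof}
In characteristic zero, smoothness and properness pass to equivariant categories of finite groups, and they can be checked over $\Qb$. By \cite{Pe},
\begin{equation}\label{eq:orb}
\HH^*(\cC^G)=\Bigl(\bigoplus_{\gamma\in G}\HH^*(\cC,\gamma)\Bigr)^G.
\end{equation}
An element $\gamma\neq1$ of $G$ has either two non-trivial components or a component of order three. By Lemma \ref{lem:deg} and the K\"unneth formula, it contributes only in degrees at least $2$. The identity contributes $\Qb$ in degree $0$ and nothing in negative degrees. Moreover $\HH^1(\cC)$ is the sum of the Lie algebras of the conjugates of $B$, and this has no invariants under $C_3^I\subset G$. So the conditions on Hochschild cohomology hold.

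The Serre functor $\mathsf S$ of $\cC$ is $[n]$. This identification passes to $\cC^G$ if $G$ acts trivially on the line $\mathrm{Hom}([n],\mathsf S)$, see \cite{BO}. That line is a tensor product over $I$. For $\cD$ the corresponding line is defined over the real field $k$, so $C_3$ acts trivially on it. The involution acts by $(-1)^g=-1$. Hence $G$ acts trivially. Finally $\mathrm{Hom}([n],\mathsf S)$ is one-dimensional for $\cT_\varepsilon$, so the isomorphism exists over $\Q$.
\end{proof}

\section{Modularity of $\cT_\varepsilon$}\label{s:mod}

Let $\phi$ be the $\ell$-adic character of $G_K$ which induces the representation of $f$. Since $f$ has rational coefficients, the Frobenius values of $\phi$ lie in $K$, and $\phi\phi^c=\chi_\ell^{-n}$ \cite{Sch}. Here $\chi_\ell$ is the cyclotomic character, and the superscript $c$ denotes the conjugate character.

\begin{Proposition}\label{prop:mod}
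For a suitable $\varepsilon$, the category $\cT_\varepsilon$ realises $f$.
\end{Proposition}

\begin{proof}
By \eqref{eq:Th} we have $\bH^g(\cD)=\bigoplus_iH^{g+2i}(A,\Qb_\ell(i))$. The group $G_k$ acts on it through the cohomological transforms of the equivalences from section \ref{s:desc}.

\smallskip
\textbf{Step 1.} The module $\bH^g(\cD)$ has a summand induced from a character $\theta$ of $G_{kK}$.

On a small open normal subgroup of $G_k$ we have $H^1(E)=\psi\oplus\bar\psi$, and $A$ is isogenous to $E^g$. There the characters occurring in $\bH^g(\cD)$ are the $\psi^a\bar\psi^{\,g-a}$ with $0\leq a\leq g$. The extreme characters $\psi^g$ and $\bar\psi^{\,g}$ occur once each, on lines $U_+$ and $U_-$ in $H^g(A)$. These lines are preserved by $G_{kK}$ and exchanged by the rest of $G_k$.

Let $\theta$ be the character on $U_+$. The Mukai pairing gives $\theta\theta^c=\chi_\ell^{-g}$. The group $C_6$ commutes with $G_k$, so it acts on $U_+$ and $U_-$ by the same character. By the pairing, this character has order at most two. Hence $C_3$ acts trivially, while the involution acts by $(-1)^g=-1$.

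\smallskip
\textbf{Step 2.} Almost all Frobenius values of $\theta$ lie in $K$.

Decompose the Tate module of $B$ over $\Qb_\ell$ into eigenspaces $V_+\oplus V_-$ for $K$. They are maximal isotropic, and $U_\pm$ are the corresponding lines of pure spinors. With suitable labels, Clifford multiplication by $\bigwedge^{2g}V_+$ maps $U_+$ onto $U_-(g)$. By (F3) this is Galois equivariant. Together with Step 1 it gives
\[
\theta^{-2}=\det V_+ .
\]
Let $(\sigma,\mu\otimes u)\in\Gamma$ lie over a Frobenius element at a good prime of $kK$. On the Tate module of $E$, the composite of $\sigma$ and $\mu$ is induced by a $K$-linear quasi-endomorphism of the reduction of $E$. So it is multiplication by some $\pi\in K^*$. Therefore
\[
\det(\sigma\,|\,V_+)=\pi^{2g}\,\mathrm N_{L/K}\bigl({\det}_L(u)\bigr).
\]
Now $\det_L(x_i)=\alpha_i^{g/3}$ and $\det_L(\omega)=1$, so $\det_L(u)\in K$. It follows that
\[
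\theta(\sigma)^{-1}=\pm\pi^g\,{\det}_L(u)\in K.
\]

\smallskip
\textbf{Step 3.} The module $\bH^n(\cC)^G$ has a quadratic twist of the representation of $f$ as a summand.

Take the tensor products over $I$ of the extreme lines. They span the summand of rank two on which an open subgroup acts by $\psi^n$ and $\bar\psi^{\,n}$. By Step 1, $G$ acts trivially on it, and $C_6^I/G$ acts by the sign.

This summand is induced from a character $\Theta$ of $G_K$. Up to the signs from permuting factors, $\Theta$ is the $m$-th power of the transfer of $\theta$. By Step 2 its Frobenius values lie in $K$, and the Mukai pairing gives $\Theta\Theta^c=\chi_\ell^{-n}$.

Both $\Theta$ and $\phi$ equal $\psi^n$ on an open subgroup, after replacing $\phi$ by $\phi^c$ if necessary. So $\varepsilon=\phi/\Theta$ has finite order and takes values in $K$. As $h>1$, these values are $\pm1$. Moreover $\varepsilon\varepsilon^c=1$, so $\varepsilon$ is invariant under complex conjugation. It therefore extends to a character $G_\Q\to\{\pm1\}$.

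\smallskip
\textbf{Step 4.} Conclusion.

Induction from $\cC$ to $\cC^G$, followed by the forgetful functor, is $\bigoplus_{\gamma\in G}\gamma$. Both functors commute with the action of $C_6^I\rtimes G_\Q$. Thus $\bH^n(\cC)^G$ is a direct summand of $\bH^n(\cC^G)$. Descent along the graph of $\varepsilon$ twists the summand of Step 3 by $\varepsilon$. This turns it into the representation of $f$.
\end{proof}

Propositions \ref{prop:CY} and \ref{prop:mod} prove Theorem \ref{thm}, for any fixed $\ell$. In weight 4 the class group is killed by $3$. The cases $h=1,3$ of Corollary \ref{cor} are \cite[Thm.~1]{CS}, and the case $h=9$ is Theorem \ref{thm} with $r=1$ and $n=3$.

\section{A Calabi--Yau category with CM by $\Q(\sqrt{-4027})$}

Let $K=\Q(\sqrt{-4027})$. Its class group is generated by prime ideals of norms $13$ and $17$, whose cubes have generators
\[
\alpha_1=\frac{69+\sqrt{-4027}}2,\qquad \alpha_2=\frac{125+\sqrt{-4027}}2 .
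\]
Here $k=\Q$ and $g=3$. The algebra $\cA$ is the cubic symbol algebra $(\alpha_1,\alpha_2)$ over $K(\omega)$, and $B$ descends to an abelian sixfold over $\Q$. The category $\cD$ is a $\Q$-form of the derived category of an abelian threefold isogenous to $E^3$. Up to a quadratic twist,
\[
\cT=\cD^{C_3}
\]
realises the newform of weight $4$ and level $4027^2$. Its Hecke character sends $\ia$ to $\bigl(\frac{\mathrm{Re}\,\alpha}{4027}\bigr)\alpha$, where $\ia^3=(\alpha)$. The non-zero coefficients at primes $p<30$ are as follows.
\[
\begin{array}{|c||c|c|c|c|}
\hline
p&13&17&19&29\\
\hline
a_p&-69&125&-153&-182\\
\hline
\end{array}
\]

The Hochschild cohomology of $\cT$ can be read off from \eqref{eq:orb}. The identity contributes the $C_3$-invariants of $\bigwedge^*\mathrm{Lie}(B)$, where $\omega$ has the eigenvalues $\omega$ and $\bar\omega$ three times each. These invariants have dimensions $1,0,9,2,9,0,1$. By Lemma \ref{lem:deg} and \eqref{eq:chi}, the other two summands have dimension $27$ and lie in degrees $2$ and $4$. They are invariant, since a group element acts trivially on its own twisted Hochschild homology and the Calabi--Yau structure is invariant. We obtain
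\[
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
j&0&1&2&3&4&5&6\\
\hline
\dim\HH^j(\cT)&1&0&36&2&36&0&1\\
\hline
\end{array}
\]
For a Calabi--Yau threefold these numbers would mean $h^{2,1}=36$ and $h^{1,1}=0$. So $\cT$ is not the derived category of a smooth projective variety, even over $\Qb$. They are the Hodge numbers expected of the mirror of the rigid threefold obtained by resolving $E_\omega^3/\mu_3$, with $E_\omega=\mathbb C/\Z[\omega]$. That mirror was studied by Candelas, Derrick and Parkes \cite{CDP}.

\end{document}
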